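\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}


\begin{document}

\title[An explicit convex potential]{An explicit convex potential for strongly self-contracted curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Durand-Cartagena and Lemenant: a $C^{1,1/2}$ curve in $\R^n$ is a gradient orbit of a $C^1$ convex function exactly when it is strongly self-contracted. The function is given by one max--min formula, and no extension theorem is used. Squaring a truncation of it places the minimum at the endpoint of the curve, without further regularity.
\end{abstract}

\maketitle

\tableofcontents

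\section{Introduction}

This note deals with the shape of the solutions of
\begin{equation}\label{flow}
x'(\tau)=-\nabla f(x(\tau)),
\end{equation}
where $f:\R^n\to\R$ is convex. Daniilidis, Ley and Sabourau \cite{DLS} observed that they are \emph{self-contracted}: for each $\tau_0$, the distance $\|x(\tau)-x(\tau_0)\|$ is nonincreasing for $\tau\le\tau_0$. Much of the work on this property concerns the finiteness of the length of such curves \cite{MP,DLS,DDDL,ST}.

Durand-Cartagena and Lemenant \cite{DL} studied the inverse question, in which the curve is given and $f$ has to be found. Their answer involves a strict form of self-contractedness. Throughout, $\gamma:[0,L]\to\R^n$ is a $C^1$ curve with $\|\gamma'\|=1$.

\begin{defn}
The curve $\gamma$ is \emph{strongly self-contracted} if
$$\langle\gamma'(t),\gamma(s)-\gamma(t)\rangle>0\qquad\text{whenever } 0\le t<s\le L.$$
\end{defn}

A \emph{parameterization} of $\gamma$ is a curve $\tilde\gamma=\gamma\circ\sigma$, where $\sigma:[0,T]\to[0,L]$ is continuous, nondecreasing and onto. We allow $T=+\infty$, and \eqref{flow} is then required on $[0,+\infty)$. The maps $\sigma$ that we construct are homeomorphisms. We prove the following.

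\begin{thm}\label{main}
Assume that $\gamma\in C^{1,\alpha}([0,L])$ for some $\alpha\in[\frac12,1]$.
\begin{enumerate}[\rm(i)]
\item The curve $\gamma$ is strongly self-contracted if and only if it has a parameterization, with $T<+\infty$, that solves \eqref{flow} for some convex $f\in C^1(\R^n)$.
\item In that case $\gamma$ also has a parameterization, with $T=+\infty$, that solves \eqref{flow} for a convex $C^1$ function attaining its minimum at $\gamma(L)$.
\end{enumerate}
\end{thm}

The arXiv version of \cite{DL}, to which our comparisons refer, proves (i) for $\alpha>\frac12$ and (ii) for $C^3$ curves. The journal version obtains (i) for $\alpha=\frac12$ as well. Here part (i) comes from Lemmas \ref{key} and \ref{expo}, and part (ii) is deduced from the same function in Section \ref{sec:min}. A final remark, which is not needed for the theorem, shows that the exponent $\frac12$ cannot be lowered.

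\subsection{Ideas of the proof}

The argument of \cite{DL} prescribes the values and the gradient of $f$ along the curve, and then calls on the convex Whitney extension theorem of Azagra and Mudarra \cite{AM}. That theorem has a shorter proof in \cite{AM2}, which constructs a modulus of continuity and a family of smooth majorants, and then controls the second differences of a convex envelope. For (ii), the argument of \cite{DL} starts again with a second, singular choice of data and new estimates.

We keep the first choice of data from \cite{DL}, up to normalization:
\begin{equation}\label{data}
u(t)=e^{-bt},\qquad G(t)=-b\,e^{-bt}\gamma'(t),\qquad b \text{ large}.
\end{equation}
These data satisfy the tangent plane inequality with a margin of order $(s-t)^2$. Since $G$ is $\frac12$-H\"older, the margin dominates $c\|G(s)-G(t)\|^4$ for a small $c>0$. This allows us simply to write the function down:
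\begin{equation}\label{formula}
f(x)=\max_{p\in\R^n}\ \min_{s\in[0,L]}\Big\{u(s)+\langle p,x-\gamma(s)\rangle-c\|p-G(s)\|^4\Big\}.
\end{equation}
It is convex because the inner minimum is affine in $x$. It is $C^1$ because the quartic term makes the optimal $p$ unique. At $x=\gamma(t)$ the optimal $p$ is $G(t)$. For (ii) we replace $f$ by the square of the positive part of $f-f(\gamma(L))$, which changes only the speed along the curve.

Several ingredients are borrowed. Besides \eqref{data}, the two elementary lemmas of Section \ref{sec:prel} and the idea of the ``if'' part of (i) come from \cite{DL}. Interpolation by the conjugate of a maximum is due to Taylor, Hendrickx and Glineur \cite{THG} for Lipschitz gradients, and was extended to H\"older gradients by Zoll and Grimmer \cite{ZG}. Formula \eqref{formula} is of this kind; it is also the dual form of the convex envelope formula of Azagra, Le Gruyer and Mudarra \cite{ALM}. The duality between strict convexity and smoothness is classical \cite[\S 26]{R}. What we add is the quantitative Lemma \ref{expo}, which makes such a formula applicable and treats all $s>t$ in one estimate, and the reduction of (ii) to (i). No result from these references is assumed below.

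\section{Preliminary results}\label{sec:prel}

\subsection{Changing the time}

\begin{lem}\label{time}
Let $I$ be $[0,L]$ or $[0,L)$, let $w:I\to(0,+\infty)$ be continuous, and let $f\in C^1(\R^n)$ satisfy $\nabla f(\gamma(t))=-w(t)\gamma'(t)$ on $I$. Put $\theta(t)=\int_0^t dr/w(r)$. Then $\gamma\circ\theta^{-1}$ solves \eqref{flow} on $\theta(I)$.
\end{lem}

\begin{proof}
The map $\sigma=\theta^{-1}$ satisfies $\sigma'=w(\sigma)$, so $(\gamma\circ\sigma)'=w(\sigma)\gamma'(\sigma)=-\nabla f(\gamma\circ\sigma)$.
\end{proof}

\subsection{Two lower bounds}

\begin{lem}\label{bounds}
Let $\gamma\in C^{1,1/2}([0,L])$ be strongly self-contracted. There are $\kappa,C>0$ such that, for $0\le t<s\le L$, the numbers $h=s-t$ and $A=\langle\gamma'(t),\gamma(s)-\gamma(t)\rangle$ satisfy
$$A\ge\kappa h\qquad\text{and}\qquad A\ge h-Ch^2.$$
\end{lem}

\begin{proof}
Since $\gamma'$ is a unit vector,
\begin{equation}\label{identity}
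\frac Ah=\int_0^1\langle\gamma'(t),\gamma'(t+\lambda h)\rangle\,d\lambda
=1-\frac12\int_0^1\|\gamma'(t+\lambda h)-\gamma'(t)\|^2\,d\lambda .
\end{equation}
The right-hand side is continuous on the compact triangle $\{0\le t\le s\le L\}$. It equals $1$ on the diagonal and is positive elsewhere by hypothesis, so it has a positive minimum $\kappa$. It is at least $1-Ch$ because $\gamma'$ is $\frac12$-H\"older.
\end{proof}

\section{The key lemma}

\begin{lem}\label{key}
Let $u:[0,L]\to\R$ and $G:[0,L]\to\R^n$ be continuous, and suppose that for some $c>0$ and all $s,t\in[0,L]$,
\begin{equation}\label{margin}
u(s)-u(t)-\langle G(t),\gamma(s)-\gamma(t)\rangle\ \ge\ c\|G(s)-G(t)\|^4 .
\end{equation}
Then \eqref{formula} defines a convex function $f\in C^1(\R^n)$ such that $f(\gamma(t))=u(t)$ and $\nabla f(\gamma(t))=G(t)$ for all $t\in[0,L]$.
\end{lem}

\begin{proof}
\textbf{Step 1.} \emph{The function $f$ is convex and $C^1$.} Formula \eqref{formula} reads $f(x)=\max_p\{\langle p,x\rangle-g(p)\}$, where
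$$g(p)=\max_{s\in[0,L]}\big\{\langle p,\gamma(s)\rangle-u(s)+c\|p-G(s)\|^4\big\}.$$
As an attained maximum of strictly convex functions, $g$ is strictly convex, and in particular continuous. Taking $s=0$ shows that $g(p)/\|p\|\to+\infty$ as $\|p\|\to\infty$. Hence $\langle p,x\rangle-g(p)$ has exactly one maximizer $p=P(x)$. Thus $f$ is well defined, and it is convex as a maximum of affine functions.

The map $P$ is continuous. Indeed, let $x_k\to x$. The points $P(x_k)$ are bounded, because $g(P(x_k))\le g(0)+\langle P(x_k),x_k\rangle$. Each of their cluster points maximizes $\langle p,x\rangle-g(p)$, and so equals $P(x)$.

Using $P(x)$ as a competitor at $y$, and $P(y)$ as a competitor at $x$, we get
$$\langle P(x),y-x\rangle\le f(y)-f(x)\le\langle P(y),y-x\rangle .$$
As $P$ is continuous, it follows that $f$ is $C^1$ with $\nabla f=P$.

\textbf{Step 2.} \emph{The values on the curve.} Let $x=\gamma(t)$. For every $p$, the choice $s=t$ shows that the inner minimum in \eqref{formula} is at most $u(t)$. For $p=G(t)$ this minimum is at least $u(t)$, by \eqref{margin}. Therefore $f(x)=u(t)$ and $\nabla f(x)=P(x)=G(t)$.
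\end{proof}

\section{Proof of the equivalence}\label{sec:equiv}

It remains to check \eqref{margin} for the exponential data.

\begin{lem}\label{expo}
Let $\gamma\in C^{1,1/2}([0,L])$ be strongly self-contracted. There are $b,c>0$ for which the functions \eqref{data} satisfy \eqref{margin}.
\end{lem}

\begin{proof}
Take $\kappa$ and $C$ from Lemma \ref{bounds}, and fix $b>0$ with $\frac12b^2\kappa^2\ge bC+1$. For $s,t\in[0,L]$ put $h=s-t$ and $A=\langle\gamma'(t),\gamma(s)-\gamma(t)\rangle$. The left-hand side of \eqref{margin} equals $e^{-bt}D$, where
$$D=e^{-bh}-1+bA .$$
Now $e^{-bt}\ge e^{-bL}$, and $\|G(s)-G(t)\|^4$ is at most a constant times $h^2$, since $G$ is $\frac12$-H\"older. So it suffices to bound $D$ from below by a positive constant times $h^2$.

If $h\le0$, then $A\ge-\|\gamma(s)-\gamma(t)\|\ge h$, and therefore
$$D\ge e^{-bh}-1+bh\ge\tfrac12b^2h^2 .$$

If $h>0$, we use the inequality $1-y\le e^{-y-y^2/2}$ for $y\ge0$, which is trivial for $y\ge1$ and follows from the series of $\log(1-y)$ for $y<1$. For $y=bA$, Lemma \ref{bounds} gives
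$$y+\tfrac12y^2\ge bh-bCh^2+\tfrac12b^2\kappa^2h^2\ge bh+h^2 .$$
Hence
\[
D\ge e^{-bh}-e^{-bh-h^2}=e^{-bh-h^2}\big(e^{h^2}-1\big)\ge e^{-bL-L^2}h^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(i)}]
Let $\gamma$ be strongly self-contracted. It is $C^{1,1/2}$, since $\alpha\ge\frac12$. Lemmas \ref{expo} and \ref{key} give a convex $f\in C^1(\R^n)$ with
\begin{equation}\label{oncurve}
f(\gamma(t))=e^{-bt},\qquad \nabla f(\gamma(t))=-b\,e^{-bt}\gamma'(t)\qquad(0\le t\le L).
\end{equation}
Lemma \ref{time}, with $I=[0,L]$ and $w(t)=be^{-bt}$, provides the parameterization, and $T=(e^{bL}-1)/b^2$ is finite.

Conversely, suppose that $\tilde\gamma=\gamma\circ\sigma$ solves \eqref{flow} on $[0,T]$ with $f$ convex and $C^1$. Then $\tilde\gamma$ is $C^1$, and $\sigma(\tau)$ is the length of $\tilde\gamma|_{[0,\tau]}$. So $\sigma$ is $C^1$, with $\sigma'=\|\tilde\gamma'\|\ge0$. Given $t<s$, choose $\tau_1<\tau_2$ with $\sigma(\tau_1)=t$ and $\sigma(\tau_2)=s$. Then $\nabla f(\gamma(t))=-\sigma'(\tau_1)\gamma'(t)$, and convexity yields
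$$\sigma'(\tau_1)\,\langle\gamma'(t),\gamma(s)-\gamma(t)\rangle\ge f(\gamma(t))-f(\gamma(s))=\int_{\tau_1}^{\tau_2}\sigma'(\tau)^2\,d\tau>0 .$$
Both factors on the left are therefore positive, and $\gamma$ is strongly self-contracted.
\end{proof}

\section{Placing the minimum at the endpoint}\label{sec:min}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(ii)}]
Take $f$ as in \eqref{oncurve} and set
$$F=\tfrac12\big(\max\{f-e^{-bL},0\}\big)^2 .$$
This is a nondecreasing convex $C^1$ function of $f$, so it is convex and $C^1$. Also $F\ge0=F(\gamma(L))$. By \eqref{oncurve},
$$\nabla F(\gamma(t))=-w(t)\gamma'(t),\qquad\text{where } w(t)=b\,e^{-bt}\big(e^{-bt}-e^{-bL}\big).$$
On $I=[0,L)$ we have $0<w(t)\le b^2(L-t)$, so $\int_0^L dt/w(t)=+\infty$. Lemma \ref{time}, applied to $F$, gives the required parameterization with $T=+\infty$.
\end{proof}

\begin{remark}
Part (i) of Theorem \ref{main} fails for every $\alpha\in(0,\frac12)$. Consider the Weierstrass function $\phi(t)=\varepsilon\sum_{k\ge0}2^{-k\alpha}\cos(2^kt)$, which is $\alpha$-H\"older, with $\varepsilon>0$ so small that $|\phi|<\pi/4$. Let $\gamma:[0,3\pi]\to\R^2$ satisfy $\gamma'=(\cos\phi,\sin\phi)$. Any two tangent vectors have a positive scalar product, so $\gamma$ is strongly self-contracted. For $0<r\le1$, Parseval's identity gives
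\begin{align*}
\int_0^{2\pi}\|\gamma'(t+r)-\gamma'(t)\|^2dt&\ge\frac4{\pi^2}\int_0^{2\pi}|\phi(t+r)-\phi(t)|^2dt\\
&=\frac{16\varepsilon^2}{\pi}\sum_{k\ge0}4^{-k\alpha}\sin^2(2^{k-1}r)\ \ge\ c_1r^{2\alpha}
\end{align*}
for some $c_1>0$; in the last step we keep only the term with $1<2^kr\le2$.

Suppose that a parameterization of $\gamma$ solves \eqref{flow} with $f$ convex and $C^1$. By the end of Section \ref{sec:equiv}, $\nabla f(\gamma(t))=-w(t)\gamma'(t)$, where $w=\|\nabla f\circ\gamma\|$ is continuous, and positive on $[0,3\pi)$. For $0\le t\le2\pi$ and $0<h\le1$, convexity gives $\int_0^hw(t+r)\,dr\le w(t)\langle\gamma'(t),\gamma(t+h)-\gamma(t)\rangle$. By \eqref{identity} this reads
$$\frac{w(t)}2\int_0^h\|\gamma'(t+r)-\gamma'(t)\|^2dr\le\int_0^h\big(w(t)-w(t+r)\big)\,dr .$$
Integrate over $t\in[0,2\pi]$. The left-hand side becomes at least $c_2h^{1+2\alpha}$ with $c_2>0$. The right-hand side becomes at most $h^2\max w$, because $\int_0^{2\pi}(w(t)-w(t+r))\,dt\le\int_0^rw(t)\,dt$. This is impossible for small $h$.
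\end{remark}

\end{document}
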